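# Peak state transfer in discrete-time quantum walks: a sharp amplitude bound and two classifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Schmeits gave a spectral criterion for peak state transfer in two-reflection quantum walks. We strengthen it in three ways. First, we bound the amplitude of peak transfer: in a walk-regular graph of valency $k$ on $n$ vertices it is at most $8/k-6/n$, and this is attained. Second, we determine all walk-regular graphs with perfect state transfer, in particular all vertex-transitive ones. Third, we show that outside four explicit families only finitely many distance-regular graphs have peak transfer, and we list the exceptions of diameter at most four.

## 1. Introduction

A real two-reflection walk is $U=(2P-I)(2NN^T-I)$, where $P$ is an orthogonal projection and $N$ has orthonormal columns. Its projected transition matrix $B=N^TUN$ satisfies $N^TU^tN=T_t(B)$, where $T_t$ is the Chebyshev polynomial. We work with
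$$X=2B=\sum_x xE_x$$
and write $m_x$ for the multiplicity of the eigenvalue $x\in[-2,2]$. For $u\ne v$ put
$$\Lambda^\pm=\{x:\pm E_x(u,v)>0\},\qquad \Lambda=\Lambda^+\cup\Lambda^-,\qquad M(u,v)=\sum_x|E_x(u,v)|.$$
There is *peak state transfer* from $u$ to $v$ if $|T_t(B)(u,v)|=M(u,v)>0$ for some $t$. We call $M(u,v)$ its *amplitude*. The transfer is *perfect* if the amplitude is $1$.

Transfer in a graph refers to the Grover (arc-reversal) walk, for which $B$ is the normalized adjacency matrix. For a $k$-regular graph, $X=2A/k$. Graphs are finite, simple and connected, and $n$ is the number of vertices.

Call a walk *rational* if $B$ is similar to a rational matrix by a positive diagonal matrix. All Grover walks and all vertex-face walks are rational. A graph is *walk-regular* if every power of $A$ has constant diagonal. Such a graph is regular and has $E_x(u,u)=m_x/n$. Examples are vertex-transitive graphs, distance-regular graphs and all graphs in association schemes.

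### Previous results

- The main theorem of Guo and Schmeits [GS, Theorem 3.5] characterizes peak transfer in terms of $\Lambda^\pm$ (see Lemma 1). It says nothing about the size of the amplitude, except when it equals $1$.
- They solve this criterion for cycles, complete graphs and strongly regular graphs. The connected examples are the even cycles, $K_{m,m}$ with $m\ge1$, and $K_{m,m,m}$ with $m\ge2$ [GS, Lemmas 4.1, 4.2, Theorem 5.3]. They leave distance-regular graphs as an open problem [GS, §7.2].
- Bhakta and Bhattacharjya [BB2], extending [Z] and [KY], proved that a Cayley graph with perfect transfer has valency $1$, $2$ or $4$, and classified the abelian case. Dihedral groups are treated in [BBC].
- For distance-regular graphs, perfect transfer was classified in diameter at most $3$ and for integral spectrum [BB1]; see also [KSYY].

### New results

**Theorem A.** *Suppose a rational two-reflection walk has peak transfer, at possibly different times, within each of the disjoint pairs $\{u_i,v_i\}$. Then for every integer $s$ and every real $p>0$,*
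$$\sum_i M(u_i,v_i)\le\sum_x m_x|x-s|^p .$$
*Moreover:*

1. *For a graph of minimum degree $\delta$, the left side is at most $4n/\delta$.*
2. *For the vertex-face walk on a map whose faces are bounded by cycles of length at least $\ell$, it is at most $4n/\ell$.*
3. *In a walk-regular graph of valency $k$, every peak transfer has amplitude at most $8/k-6/n$. Equality occurs for every even $k\ge4$, and the supremum of $kM(u,v)$ over all such transfers is $8$.*

Let $H[\overline{K_2}]$ be the graph obtained from $H$ by doubling every vertex.

**Theorem B.** *A walk-regular graph has perfect state transfer if and only if it is $K_2$, an even cycle, or $C_m[\overline{K_2}]$ with $m\ge3$ and $4\nmid m$.*

Let $\mathcal F$ consist of the even cycles, the graphs $K_{m,m}$ ($m\ge1$), the graphs $K_{m,m,m}$ ($m\ge2$), and the distance-regular graphs with intersection array
$$\{k,\,k-1,\,k-c,\,1;\ 1,\,c,\,k-1,\,k\}.\tag{1}$$
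The last family contains all Hadamard graphs.

**Theorem C.** *Every graph in $\mathcal F$ has peak state transfer. Moreover:*

1. *Only finitely many other distance-regular graphs have peak state transfer.*
2. *Those of diameter at most $4$ are exactly the graphs with intersection array*
$$\{6,4,2;1,2,3\},\qquad\{6,5,5,4;1,1,2,6\},\qquad\{8,7,6,5;1,2,3,8\}.$$

These are the arrays of the distance-regular examples in [GS, §5.5]: the Hamming graph $H(3,3)$, the incidence graphs of partial geometries $pg(5,5,2)$, and the folded $8$-cube.

Part 1 restricts neither the diameter nor the valency. Its proof uses compactness and does not list the exceptions of diameter at least $5$. We know of none.

## 2. The criterion in arithmetic form

Let $O_r=\{2\cos(2\pi a/r):\gcd(a,r)=1\}$. This is a Galois orbit of algebraic integers. We call its elements *cyclotomic* of *order* $r$, and define their *level* to be the $2$-adic valuation $v_2(r)$. The orbits of size at most two are
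$$O_1=\{2\},\quad O_2=\{-2\},\quad O_3=\{-1\},\quad O_4=\{0\},\quad O_6=\{1\},$$
$$O_5=\{\tfrac{-1\pm\sqrt5}{2}\},\quad O_{10}=-O_5,\quad O_8=\{\pm\sqrt2\},\quad O_{12}=\{\pm\sqrt3\}.$$
Write $x=2\cos\psi$, and let $\rho(r)=\mu(r)/\varphi(r)$ be the quotient of the Möbius and Euler functions. By the formula for Ramanujan sums,
$$\text{the mean of }\cos t\psi\text{ over }O_r\text{ is }\rho\big(r/\gcd(r,t)\big).\tag{2}$$

The following is a reformulation of [GS, Theorem 3.5].

**Lemma 1.** *Let $\Lambda\neq\emptyset$. Peak transfer occurs if and only if all elements of $\Lambda$ are cyclotomic and those of the highest level form one of the sets $\Lambda^\pm$. For a graph this set is $\Lambda^-$.*

*Proof.* Peak transfer at time $t$ means that $T_t(x/2)$ is $1$ on one of $\Lambda^\pm$ and $-1$ on the other. Both sets are nonempty, since $\sum_xE_x(u,v)=0$.

Now $T_t(x/2)=\pm1$ exactly when $x$ is cyclotomic of some order $r\mid 2t$. In that case the value is $-1$ exactly when $v_2(r)=v_2(2t)$. This proves necessity. For sufficiency, take $2t$ to be the least common multiple of the orders. For a graph, $2\in\Lambda^+$ by Perron–Frobenius, and $2$ has level $0$. ∎

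Field automorphisms permute the spectral projections of a rational matrix. So in a rational walk, conjugate eigenvalues have equal multiplicities and $\Lambda$ is closed under conjugation. Under peak transfer, each of $\Lambda^\pm$ is therefore a union of orbits $O_r$.

**Lemma 2** (see [BB2]). *In a regular graph of odd valency $k$, every cyclotomic eigenvalue of $X$ lies in $\{0,\pm2\}$.*

*Proof.* Both $x$ and $kx/2$ are algebraic integers, hence so is $x/2$. All its conjugates lie in $[-1,1]$ and its norm is an integer, so $x/2\in\{0,\pm1\}$. ∎

Two vertices are *twins* if they have the same neighbourhood. If $u,v$ are twins in a walk-regular graph, then $E_x(u,v)=m_x/n$ for all $x\ne0$. Hence
$$\Lambda^-=\{0\},\qquad M(u,v)=2\operatorname{rank}(A)/n.\tag{3}$$
Such twins have peak transfer whenever all nonzero eigenvalues of $X$ are cyclotomic of level at most $1$.

## 3. Proof of Theorem A

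We adapt the trace–rank inequality of [BB2] to the cyclotomic part of the spectrum.

Let $\Pi$ be the sum of the $E_x$ over all cyclotomic eigenvalues $x\ne s$. Suppose $u,v$ have peak transfer. Since $\sum_xE_x(u,v)=0$ and each $E_x$ is positive semidefinite,
$$M(u,v)\le2\sum_{x\in\Lambda\setminus\{s\}}|E_x(u,v)|\le\Pi(u,u)+\Pi(v,v).\tag{4}$$
Thus $\sum_iM(u_i,v_i)\le\operatorname{tr}\Pi$.

For an orbit $O\neq\{s\}$, the product $\prod_{x\in O}(x-s)$ is a nonzero integer. By the AM–GM inequality, $|O|\le\sum_{x\in O}|x-s|^p$. Multiplicities are constant on orbits, so $\operatorname{tr}\Pi\le\sum_xm_x|x-s|^p$. This proves the main inequality.

For part 1 take $s=0$ and $p=2$. Then
$$\operatorname{tr}X^2=4\sum_u\sum_{w\sim u}\frac1{d(u)d(w)}\le \frac{4n}{\delta}.$$

For part 2 take $s=-2$ and $p=1$. Here $X+2I=4CC^T$, where $C(v,f)=(d(v)d(f))^{-1/2}$ if the vertex $v$ lies on the face $f$, and $C(v,f)=0$ otherwise [GS, §2.3]. The trace is at most $4n/\ell$.

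For part 3 take $s=0$ and $p=2$. The eigenvalue $2$ contributes $1$ to $\operatorname{tr}\Pi$ and $4$ to $\operatorname{tr}X^2$, so
$$\operatorname{tr}\Pi\le 4n/k-3.\tag{5}$$
As $\Pi$ has constant diagonal, (4) gives $M(u,v)\le8/k-6/n$.

By (3), twins in $K_{m,m,m}$ have peak transfer of amplitude $2/m=8/k-6/n$. Next consider the vertex-transitive graph $(K_{m,m}\,\square\,K_{m,m})[\overline{K_2}]$, which has $k=4m$ and $n=8m^2$. The eigenvalues of $X$ lie in $\{0,\pm1,\pm2\}$, and $\pm2$ are simple. So $\operatorname{rank}A=\operatorname{tr}X^2-6$. By (3), its twins have peak transfer with $kM(u,v)=8-6/m$, which tends to $8$. ∎

## 4. Proof of Theorem B

Valency $k\le2$ is covered by [GS, Lemmas 4.1, 4.2]. If $4\nmid m$, then $C_m[\overline{K_2}]$ has rank $m=n/2$, and the nonzero eigenvalues of $X$ have orders dividing $m$. By (3), it has perfect transfer.

Conversely, let $G$ be walk-regular with $k\ge3$ and perfect transfer from $u$ to $v$. As in [BB2], we compare the two sign classes. That paper uses the fact that the transfer is induced by an automorphism, which is not available here.

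Since $|E_x(u,v)|\le m_x/n$ and $M(u,v)=1$, we have $E_x(u,v)=\pm m_x/n$ for every eigenvalue $x$. Put
$$f_\pm=(e_u\pm e_v)/\sqrt2,\qquad \pi_\pm(x)=\|E_xf_\pm\|^2 .$$
The probability measure $\pi_\pm$ equals $2m_x/n$ on $\Lambda^\pm$ and vanishes elsewhere. In particular it is uniform on each orbit, and $m_0\le n/2$. Consequently,
$$\text{no three vertices are mutual twins,}\tag{6}$$
since such a vertex $w$ would have $E_0(w,w)\ge2/3$.

If $k$ is odd, Lemma 2 gives $\operatorname{rank}A\le2$. Then $n\le4$ and $G=K_4$, which has rank $4$. So $k$ is even and $k\ge4$.

**Step 1: $u$ and $v$ are twins.** Let $c$ be their number of common neighbours. Then
$$\int x^2\,d\pi_\pm=\|Xf_\pm\|^2=4(k\pm c)/k^2.$$
We have $x^2=2+2\cos2\psi$ and $x^4=6+8\cos2\psi+2\cos4\psi$. Let $r'$ be the odd part of $r$, so that $\rho(r')\ge-\frac12$. By (2), the means over $O_r$ are as follows.

| level of $O_r$ | $\langle x^2\rangle$ | $\langle x^4\rangle$ |
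|---|---|---|
| $0$ or $1$ | $2+2\rho(r')\ge1$ | $5\langle x^2\rangle-4$ |
| $2$ | $2-2\rho(r')$ | $3\langle x^2\rangle$ |
| $\ge3$ | $2$ | not needed |

Let $e\ge1$ be the level of $\Lambda^-$. Since $4(k-c)/k^2\le1$, the last row shows that $e\le2$. So $\Lambda^+$ consists of orbits of level at most $1$, one of which is $\{2\}$. Hence
$$4(k+c)>k^2.\tag{7}$$
If $e=1$, then also $4(k-c)\ge k^2$, and adding gives $k<4$. Thus $e=2$.

Suppose $d=k-c>0$. Write $g=A(e_u-e_v)=\mathbf 1_S-\mathbf 1_T$, where $S,T$ are disjoint sets of size $d$. The middle row gives $\|X^2f_-\|^2=3\|Xf_-\|^2$. Therefore
$$\tfrac32k^2d=\|Ag\|^2\le\|Ag\|_\infty\|Ag\|_1\le d\cdot2dk .$$
So $d\ge 3k/4$, that is, $c\le k/4$. With (7), this forces $k=4$, $c=1$ and $d=3$, and equality holds above.

Equality means that no vertex has neighbours in both $S$ and $T$, and that all nonzero entries of $Ag$ are $\pm3$. The three vertices of $S$ are then twins, contradicting (6).

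So $c=k$. It follows that $\Lambda^-=\{0\}$, that $\operatorname{rank}A=n/2$, and that all nonzero eigenvalues have level at most $1$. By (7), $k\in\{4,6\}$.

**Step 2: $k\ne6$.** Suppose $k=6$. Let $\mathcal L$ be the lattice of integer vectors in the column space of $A$. It is $A$-invariant.

An eigenvalue $x\ne0,\pm2$ equals $\zeta^{-1}(1+\zeta^2)$, where $\zeta^2$ is a root of unity of odd order greater than $1$. Hence $x$ is a unit. As $A=3X$,
$$\det(A|_{\mathcal L})=\pm3^{n/2}2^h,$$
where $h=2$ if $G$ is bipartite and $h=1$ otherwise. So the kernel of $A$ on $\mathcal L/2\mathcal L$ has dimension at most $h$.

This kernel contains the all-ones vector if $h=1$, and the indicator vectors of both colour classes if $h=2$. It also contains $e_u+e_v$: this vector lies in $\mathcal L$ because $\pi_+(0)=0$, and $A(e_u+e_v)=2Ae_u\in2\mathcal L$. These $h+1$ vectors are independent modulo $2$, a contradiction.

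**Step 3: $k=4$.** Now $\int x^2d\pi_+=2$, so $\int x^4d\pi_+=6$ by the first row of the table. Thus $X^4$ has diagonal $3$, and $A^4$ has diagonal $48$.

In each row of $A^2$, the off-diagonal entries therefore have sum $12$ and sum of squares $32$. They are at most $4$, so the nonzero ones form one of the patterns
$$(4,2,2,2,2),\qquad(4,3,2,1,1,1),\qquad(3,3,3,2,1).$$

Let $y,y'$ be any twins, with neighbourhood $Y$. For $z\ne y,y'$ let $\eta(z)=A^2(y,z)$ be the number of neighbours of $z$ in $Y$. The nonzero values of $\eta$ are $(2,2,2,2)$ or $(3,2,1,1,1)$. Let $w\in Y$ have neighbours $y,y',p,q$.

- If $w$ has a twin, that twin lies in $Y$. So $\eta(p),\eta(q)\ge2$.
- If $w$ has no twin, its pattern is $(3,3,3,2,1)$. A vertex sharing three neighbours with $w$ is adjacent to $y$ or $y'$, so it lies in $Y$. Summing $A^2(w,\cdot)$ over $Y\setminus\{w\}$ gives $9=6+(\eta(p)-1)+(\eta(q)-1)$. So $\{\eta(p),\eta(q)\}=\{2,3\}$.

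Thus $\eta$ never takes the value $1$. Its nonzero values are then $(2,2,2,2)$, and the second alternative cannot occur. So every neighbour of a vertex with a twin has a twin.

By connectivity and (6), the vertices split into twin pairs. Hence $G=H[\overline{K_2}]$ with $H$ connected and $2$-regular, that is, $H=C_m$. Finally, $\operatorname{rank}A=n/2$ says that $C_m$ is nonsingular, so $4\nmid m$. ∎

## 5. Distance-regular graphs: finiteness

### 5.1 Preliminaries

We use the standard theory in [BCN, Chapter 4]. Let $G$ be distance-regular with diameter $D$, valency $k$ and intersection numbers $a_i,b_i,c_i$. By the results of [GS] quoted in §1, we may assume from now on that $k\ge3$ and $D\ge3$.

"Eigenvalue" means eigenvalue $x$ of $X$, and we write $\theta=kx/2$. The $D+1$ values of $\theta$ form the spectrum of the tridiagonal matrix $L$ with rows $(c_i,a_i,b_i)$, $0\le i\le D$. Define polynomials $w_i(x)$ by
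$$w_0=1,\qquad w_1=x/2,\qquad c_iw_{i-1}+a_iw_i+b_iw_{i+1}=\theta w_i.\tag{8}$$
At an eigenvalue, the recurrence also holds for $i=D$, with $b_D=0$. Note that
$$w_2=(\theta^2-a_1\theta-k)/(kb_1).$$
The $w_i$ are orthogonal with respect to the weights $m_x$. The matrix $W_x=(n/m_x)E_x$ has entry $w_i(x)$ at pairs at distance $i$, and is a Gram matrix of unit vectors.

Fix $u,v$ at distance $j\ge1$. Then $\Lambda^\pm$ is the set of eigenvalues with $\pm w_j(x)>0$. Let $Z$ be the set of eigenvalues with $w_j(x)=0$.

**Lemma 3.**

(a) *The sign of $w_j$ changes exactly $j$ times along $\Lambda$. Each element of $Z$ lies between two consecutive elements of $\Lambda$, with at most one in each gap. In particular the least eigenvalue lies in $\Lambda$.*

(b) *For $x\in Z$, the number $\theta$ belongs to the spectrum of the block of $L$ on the indices $j+1,\dots,D$. Hence $|Z|\le\min(j,D-j)$.*

*Proof.* With fewer than $j$ sign changes, some polynomial $g$ of degree less than $j$ would satisfy $gw_j>0$ on $\Lambda$. This contradicts orthogonality. So the sign changes account for all $j$ zeros of $w_j$, which proves (a).

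For (b), no two consecutive $w_i(x)$ vanish, by (8). So if $x\in Z$, then $j<D$ and $(w_{j+1}(x),\dots,w_D(x))$ is an eigenvector of the block. ∎

If $G$ is bipartite and $D=4$, the spectrum of $L$ is $\{\pm k,0,\pm\theta\}$. Computing $\operatorname{tr}L^2$ gives
$$\theta^2=k+c_2(k-1-c_3).\tag{9}$$
For the array (1) we get $\theta^2=k$. Taking $j=2$ gives $\Lambda^+=\{\pm2\}$ and $\Lambda^-=\{0\}$. By Lemma 1, these graphs have peak transfer, so all graphs in $\mathcal F$ do.

**Lemma 4.** *If $\Lambda\subseteq\{0,\pm2\}$, then $G$ has an array of the form (1).*

*Proof.* The least eigenvalue is $-2$, so $G$ is bipartite. By Lemma 3, $4\le D+1\le2|\Lambda|-1$. Thus $\Lambda=\{0,\pm2\}$ and $D\le4$. The spectrum is symmetric and contains $0$, so $D=4$. Then $|Z|=2$, which forces $j=2$ and $\theta^2=k$ on $Z$. By (9), $c_3=k-1$. ∎

We need three known inequalities. The first follows from the main theorem of Bang, Hiraki and Koolen [BHK]. The other two are due to Koolen [K].

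- **(I1)** If $2i\le D$ and $c_i>1$, then $c_{2i}>c_i$.
- **(I2)** If $c_h>c_{h-1}$, then $c_h\ge c_l+c_{h-l}$ for $0<l<h$.
- **(I3)** If $h\geq 1$ and $b_h>b_{h+1}$, then $b_h\ge c_l+b_{h+l}$ for $0<l\le D-h$.

For completeness we recall the proof of the last two. Let $d(y,z)=h$.

For (I2), take the $c_h$ neighbours of $y$ closer to $z$ and the $c_h$ neighbours of $z$ closer to $y$. Join a vertex of the first set to one of the second when their distance is not $h-2$. This bipartite graph is regular of valency $c_h-c_{h-1}>0$, so it has a perfect matching. Choose $t$ with $d(y,t)=l$ and $d(t,z)=h-l$. The neighbours of $y$ and of $z$ closer to $t$ form an independent set of size $c_l+c_{h-l}$, which is therefore at most $c_h$.

For (I3), use instead the neighbours of each of $y,z$ farther from the other, joined when their distance is not $h+2$. Choose $t$ with $d(t,y)=l$ and $d(t,z)=h+l$. The independent set now consists of the neighbours of $y$ closer to $t$ and the neighbours of $z$ farther from $t$.

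### 5.2 The diameter is bounded

**Proposition 5.** *There is an absolute constant $D_0$ such that, if all elements of $\Lambda$ are cyclotomic, then $D\le D_0$.*

*Proof.* Otherwise take a sequence of examples with $D\to\infty$; both $k$ and $j$ may vary. By Lemma 3 we may assume that $|\Lambda|/(D+1)\to\lambda\ge\frac12$.

The $b_i$ are nonincreasing and the $c_i$ are nondecreasing. By Helly's selection theorem, we may also assume that
$$b_{\lfloor sD\rfloor}/k\to b(s),\qquad c_{\lfloor sD\rfloor}/k\to c(s)\qquad(0\le s\le1),$$
with $b$ and $c$ monotone. Put $a=1-b-c\ge0$.

*Step 1: two descriptions of the limiting spectrum.* Let $\psi$ be uniform on $[0,\pi]$. Let $\omega$ be the law of $2\cos\psi$, and let $\omega_s$ be the law of $2a(s)+4\sqrt{b(s)c(s)}\cos\psi$. We claim that the uniform measure on the $D+1$ distinct eigenvalues converges weakly to
$$\sigma=\int_0^1\omega_s\,ds$$
(compare [KV]).

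Fix an integer $t\ge0$, and let $s\in(0,1)$ be a continuity point of $b$ and $c$. By monotonicity, the rows of $L/k$ within distance $t$ of row $\lfloor sD\rfloor$ converge to $(c(s),a(s),b(s))$. So the diagonal entry of $(2L/k)^t$ in that row converges to the constant term of $(2a(s)+2b(s)z+2c(s)z^{-1})^t$. This is the $t$-th moment of $\omega_s$. The entries are bounded by $2^t$, so averaging over the rows proves the claim.

On the other hand, $\Lambda$ is a union of distinct orbits $O_r$, and $|\Lambda|\to\infty$. For fixed $t\ge1$, the mean in (2) tends to $0$ as $r\to\infty$. Orbits of bounded order contain only boundedly many points. Hence the uniform measure on $\Lambda$ converges to $\omega$.

By Lemma 3, an interval $I$ contains between $|\Lambda\cap I|$ and $2|\Lambda\cap I|+1$ distinct eigenvalues. Therefore
$$\lambda\omega\le\sigma\le2\lambda\omega.\tag{10}$$
In particular, $\sigma$ has no atoms.

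*Step 2: $b=c=\frac12$ on an interval of length greater than $\frac12$.* By monotonicity, $\{s:b(s)=c(s)=\frac12\}$ is an interval, possibly empty. Let $\ell$ be its length. Put $J_\varepsilon=[-2,-2+\varepsilon]$ for $0<\varepsilon\le1$.

The left endpoint of the support of $\omega_s$ is $2-2(\sqrt{b(s)}+\sqrt{c(s)})^2\ge-2$. Equality holds only if $b(s)=c(s)=\frac12$, and then $\omega_s=\omega$. So as $\varepsilon\to0$, the ratio $\omega_s(J_\varepsilon)/\omega(J_\varepsilon)$ tends to the indicator function of our interval.

This ratio is bounded. Indeed, if $\omega_s(J_\varepsilon)>0$, then $4\sqrt{b(s)c(s)}\ge1$. So $\omega_s$ is a translate of $\omega$ scaled by a factor of at least $\frac12$, and
$$\omega_s(J_\varepsilon)\le\omega(J_{2\varepsilon})\le2\omega(J_\varepsilon).$$
By dominated convergence, $\sigma(J_\varepsilon)/\omega(J_\varepsilon)\to\ell$.

Now (10) gives $\ell\ge\lambda$. If $\lambda=\frac12$, then (10) forces $\sigma=\omega$, so $\ell=1$. In every case $\ell>\frac12$.

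*Step 3: $\sigma$ has an atom.* Let $s_0<s_1$ be the endpoints of the interval. Since $s_1-s_0>\frac12$, we can choose $s'$ with $s_0<s'<s_1/2$. Put $i=\lfloor s'D\rfloor$, and fix $s$ with $0<s<s'-s_0$. Put $l=\lfloor sD\rfloor$.

As $c_i/k\to\frac12$ and $k\ge3$, eventually $c_i>1$. By (I1), some $h\in(i,2i]$ has $c_h>c_{h-1}$. By (I2),
$$c_{2i}\ge c_h\ge c_l+c_{h-l}\ge c_l+c_{i-l}.$$
Dividing by $k$ and passing to the limit gives $\frac12\ge c(s)+\frac12$. So $c(s)=0$.

Next, $b(s)\ge b(s')=\frac12$. Suppose $b(s)>\frac12$. Then eventually the first $h\ge l$ with $b_h>b_{h+1}$ satisfies $h<i$. By (I3),
$$b_l=b_h\ge c_i+b_{h+i}\ge c_i+b_{2i}.$$
In the limit, $b(s)=1$.

Thus for every $s\in(0,s'-s_0)$ we have $c(s)=0$ and $b(s)\in\{\frac12,1\}$. So $\omega_s$ is the point mass at $1$ or at $0$. Hence $\sigma$ has an atom, contradicting Step 1. ∎

### 5.3 The valency is bounded

**Proposition 6.** *Fix $D\ge3$. If all elements of $\Lambda$ are cyclotomic and $\Lambda\not\subseteq\{0,\pm2\}$, then $k$ is bounded in terms of $D$.*

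*Proof.* Only finitely many orbits $O_r$ have at most $D+1$ elements. So we may assume that $\Lambda$ is a fixed set.

By Lemma 3, the least eigenvalue of $A$ is then at most $-\alpha k$ for a fixed $\alpha\in(0,1)$. For fixed $\alpha$ and $D\ge3$, only finitely many non-bipartite distance-regular graphs have this property [KQ, Theorem 1.1].

If $G$ is bipartite, it has a fixed eigenvalue $2\tau$ with $0<\tau<1$. The $r$-th entrywise power of $W_{2\tau}$ is positive semidefinite, has unit diagonal and lies in the Bose–Mesner algebra. So it equals $\sum_x\pi(x)W_x$ for a probability distribution $\pi$ on the eigenvalues. Its entries at distances $1$ and $2$ give
$$\mathbb E_\pi[x/2]=\tau^r,\qquad \frac{k\,\mathbb E_\pi[(x/2)^2]-1}{k-1}=\Big(\frac{k\tau^2-1}{k-1}\Big)^r .$$
As $k\to\infty$, the variance of $\pi$ tends to $0$. So for large $k$ there is an eigenvalue arbitrarily close to each of $2\tau,2\tau^2,\dots,2\tau^{D+2}$. This is impossible, since there are only $D+1$ distinct eigenvalues. ∎

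Lemmas 1 and 4 and Propositions 5 and 6 bound both $D$ and $k$ for graphs outside $\mathcal F$ with peak transfer. This proves Theorem C(1).

## 6. Proof of Theorem C(2)

The three listed arrays do give peak transfer, by Lemma 1.

- For the first, the eigenvalues are $2,1,0,-1$. Taking $j=2$ gives $\Lambda^+=\{2,-1\}$ and $\Lambda^-=\{0\}$.
- For the other two, the eigenvalues are $0,\pm1,\pm2$ by (9). Taking $j=3$ gives $Z=\{0\}$. By Lemma 3, $\Lambda^+=\{2,-1\}$ and $\Lambda^-=\{1,-2\}$.

Conversely, let $G\notin\mathcal F$ have peak transfer, with $D\in\{3,4\}$. By Lemmas 4 and 2, $\Lambda\not\subseteq\{0,\pm2\}$ and $k$ is even. So $k\ge4$.

### 6.1 Bipartite graphs

If $D=3$, the eigenvalues other than $\pm2$ satisfy $x^2=4(k-c_2)/k^2\in(0,1)$. They are not algebraic integers, a contradiction.

If $D=4$, the eigenvalue in (9) is cyclotomic, so $4\theta^2/k^2$ is a positive integer. Since $c_2(k-1-c_3)\le(k-1)^2/4<k^2/2-k$, this integer is $1$. Thus
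$$c_2(k-1-c_3)=k^2/4-k.$$
If $c_2=1$, this gives $k\le6$. If $c_2>1$, then $c_3\ge3c_2/2$, because $D\ge4$ [BCN, Theorem 5.4.1]. The left side is then at most $(k-1)^2/6$, so $k\le8$.

For $k=4$ we get $c_3=3$, which is an array (1). The remaining solutions are $(k,c_2,c_3)=(6,1,2)$ and $(8,2,3)$, as listed.

### 6.2 Non-bipartite graphs

Now $-2$ is not an eigenvalue. We use $\operatorname{tr}X=0$, $\operatorname{tr}X^2=4n/k$ and $\operatorname{tr}X^3=8na_1/k^2$, together with four facts.

**(F1)** If $a_1=0$, every eigenvalue $x\ne0,2$ has $m_x\ge k\ge4$. Indeed, on a neighbourhood $W_x$ restricts to $(1-w_2)I+w_2J$. Its eigenvalues $1-w_2$ and $\theta^2/k$ are nonzero.

**(F2)** If the least eigenvalue is less than $-1$, then $a_1=0$, since $W_x$ would not be positive semidefinite on a triangle. If it equals $-1$, then $a_1\le1$ [KQ, Lemma 4.3].

**(F3)** The only orbits inside $[-1,2]$ have orders $1,3,4,6,10$. For every other $r$, the largest integer $a\le r/2$ coprime to $r$ exceeds $r/3$.

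**(F4)** The entries of $F=A^3-\frac{k^2}4A$ at distances $0,\dots,4$ are
$$F_0=ka_1,\quad F_1=k+a_1^2+b_1c_2-\tfrac{k^2}4,\quad F_2=c_2(a_1+a_2),\quad F_3=c_2c_3,\quad F_4=0.$$

**Case 1: all eigenvalues are cyclotomic.** By (5), $\operatorname{rank}A<n$, so $0$ is an eigenvalue. There is therefore room for at most one irrational orbit.

Suppose $a_1=0$. Then $\operatorname{tr}(X^3-X)=0$. So there is an irrational orbit $O$, and its multiplicity $m$ satisfies $m\sum_{x\in O}(x^3-x)=-6$. The sum is divisible by $3$, since $\operatorname{Tr}(x^3)\equiv\operatorname{Tr}(x)\pmod 3$ for algebraic integers. Thus $m\le2$, contradicting (F1).

So $a_1>0$. By (F2), (F3) and $\operatorname{tr}X=0$, the number $-1$ is an eigenvalue. Hence $a_1=1$.

If $D=4$, the spectrum is $\{2,0,-1\}\cup O_{10}$. If $O_{10}$ has multiplicity $m$, then $m_{-1}=m+2$. This gives
$$\frac2k=\frac{\operatorname{tr}X^3}{\operatorname{tr}X^2}=\frac{3m+6}{4m+6}>\frac12,$$
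which is impossible.

If $D=3$, the spectrum is $\{2,1,0,-1\}$. So $F$ is a multiple of $J$, and $F_1=F_2=F_3=F_0=k$. Thus $4c_2=k+2$ and $c_2\mid k$. It follows that $c_2=2$, $k=6$, $a_2=2$ and $c_3=3$. This is the array $\{6,4,2;1,2,3\}$.

In the remaining cases some eigenvalue $z$ is not cyclotomic. Then $z\in Z$ and $z\neq0$, so $2\le j\le D-1$. By Lemma 3, the triple $(D,j,|Z|)$ is $(3,2,1)$, $(4,2,2)$, $(4,3,1)$ or $(4,2,1)$.

**Case 2: $(3,2,1)$ or $(4,2,2)$.** Here $\Lambda$ has three elements, with signs $+,-,+$. Both sign classes are unions of orbits, so all three elements are rational. Thus $\Lambda=\{2,y,-1\}$ with $y\in\{0,1\}$, and $a_1\le1$.

The set $Z$ accounts for the whole spectrum of the block in Lemma 3(b). Comparing traces gives $a_1+a_2=k(1+y)/2$. As $a_2\le k-2$, we get $y=0$ and $a_2=k/2-a_1>0$. By (8),
$$w_2(0)=-1/b_1,\qquad w_3(0)=a_2/(b_1b_2)\ne0.$$

If $D=4$, the block has characteristic polynomial $\theta^2-a_1\theta-k$. So $a_3+a_4=a_1\le1$ and $b_3(k-a_4)=k$, which forces $a_4=0$. Then (8) with $i=4$ gives $w_3(0)=0$, a contradiction.

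If $D=3$, then $a=a_3$ satisfies $k=a(a-a_1)$. Equation (8) with $i=3$ and $x=0$ gives $b_2=a_2/(a-a_1-1)$.

- If $a_1=0$, then $b_2=a^2/(2(a-1))$. So $a=2$ and $c_2=0$, which is absurd.
- If $a_1=1$, then $b_2=(a+1)/2$ and $c_2=(a-1)^2/2$. The number of vertices at distance $2$ from a vertex is $2a(a-2)(a+1)/(a-1)$. So $a$ is odd and $a-1$ divides $4$. The value $a=3$ gives $z=1$, which is cyclotomic. For $a=5$, the vertices at distance $3$ from a vertex would induce a $5$-regular graph on $9$ vertices, which is impossible.

**Case 3: $(4,3,1)$.** The signs on $\Lambda$, in decreasing order, are $+,-,+,-$. Also $z=2a_4/k>0$.

So $\Lambda^+=\{2,y\}$ with $y$ rational. The only two rational cyclotomic numbers with the same positive level are $1$ and $-2$. Hence $\Lambda^-$ is $O_8$, $O_{10}$ or $O_{12}$.

Now $\operatorname{tr}X=0$ forces $y=-1$. As $y$ lies between the elements of $\Lambda^-$, we have $\Lambda^-=\{\pm\sqrt d\}$ with $d\in\{2,3\}$. By (F2), $a_1=0$.

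From $\operatorname{tr}(X^3-X)=0$ we get $m_z(z-z^3)=6$. Write $z=p/q$ in lowest terms. Then the positive integer $p(q^2-p^2)$ divides $6$, so $z=\frac12$. It follows that $m_z=16$, $m_{-1}=10$ and $4\mid k$. With $m=m_{\sqrt d}$, the formula for $\operatorname{tr}X^2$ reads
$$18+2dm=4(27+2m)/k.$$
For $k=4$ this fails by parity. For $k\ge8$ the right side is too small.

**Case 4: $(4,2,1)$.** Since $Z$ is closed under conjugation, $z$ is rational. So the roots of $\theta^2-a_1\theta-k$ are integers $a>0$ and $a_1-a$, and $k=a(a-a_1)$. The zeros of $w_2$ are $-2/a$ and $2/(a-a_1)$. The set $\Lambda^-$ lies strictly between them, and the least eigenvalue lies in $\Lambda^+$.

If $a_1\le1$, both zeros lie in $[-1,1]$, so $\Lambda^-=\{0\}$. If $a_1\ge2$, then (F2) and (F3) give $O_{10}\subseteq\Lambda^+$. The one remaining element of $\Lambda\setminus\{2\}$ is rational of level at least $2$, so again $\Lambda^-=\{0\}$. In both cases $\Lambda^+=\{2\}\cup R$, where $R$ is $O_5$, $O_{10}$ or $\{\pm1\}$.

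Orthogonality of $w_1$ and $w_2$ gives
$$\sum_{x\in R}m_x\Big(x^3-\frac{2a_1}kx^2-\frac4kx\Big)=-\frac{8b_1}k.\tag{11}$$

If $R=O_5$, then $a_1=0$ by (F2). So (11) gives multiplicity $2$, contradicting (F1).

If $R=O_{10}$, then (11) gives $6a_1>4k-4$. However, counting the neighbours of the middle vertex of an induced path of length $2$ gives $k\ge2a_1+3-c_2$. Also $c_2\le b_1=k-1-a_1$, since $D\ge3$. Together these give $3a_1\le2k-4$, a contradiction.

So $R=\{\pm1\}$ and $a_1\le1$. Then $F=\alpha J+\beta W_z$ with $\alpha>0$, that is,
$$F_i=\alpha+\beta w_i(z),\qquad\text{where } w_2(z)=0.$$

Suppose $a_1=0$. Then $F_0=F_4=0$ gives $w_4(z)=1$. In the Gram representation of $W_z$, vertices at distance $4$ thus have equal vectors. Hence $w_3(z)=w_1(z)$. Now (8) with $i=2$ gives $(b_2+c_2)w_1(z)=0$, so $z=0$, a contradiction.

Finally suppose $a_1=1$. Then $\beta=k-\alpha$. From $F_4=0$ and $|w_4(z)|\le1$ we get $\alpha\le|k-\alpha|$, so $\alpha\le k/2$.

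Since $1\in\Lambda^+$, we have $2/(a-1)<1$. So $a\ge4$, $k\ge12$ and $z\ge-\frac12$. Hence $F_1=\alpha+(k-\alpha)z/2>-k/4$. By (F4),
$$(k-2)c_2>\tfrac{k^2}4-\tfrac{5k}4-1\ge\tfrac{k(k-2)}6,$$
so $c_2>k/6\ge2$.

Moreover $a_2\ge c_2$. Indeed, let $d(y,y')=2$. For each common neighbour $w$, the unique triangle on the edge $wy'$ has its third vertex at distance $2$ from $y$, and these third vertices are distinct. Therefore
$$\alpha=F_2=c_2(1+a_2)>k/2,$$
a contradiction. This completes the proof of Theorem C. ∎
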